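\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\rr}{\mathfrak r}
\newcommand{\el}{\mathfrak l}
\newcommand{\m}{\mathfrak m}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Q}{\mathcal Q}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Nonpositive holomorphic sectional curvature and reductive groups]{Hermitian homogeneous spaces of reductive groups with nonpositive holomorphic sectional curvature}
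\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The constant holomorphic sectional curvature conjecture predicts that a compact Hermitian manifold with constant Chern holomorphic sectional curvature is K\"ahler or Chern flat. It was recently found to fail in dimensions $7$ and higher. We classify the simply connected Hermitian manifolds of nonpositive holomorphic sectional curvature that are homogeneous under a reductive Lie group. They are products of a bounded symmetric domain, a complex Lie group, and copies of the affine quadric of dimension $7$. In this class the quadric is therefore the only source of counterexamples with nonpositive constant. The main tool holds for every Lie group: a homogeneous Hermitian manifold of nonpositive holomorphic sectional curvature fibers over a bounded homogeneous domain, and the fibers are homogeneous under a complex Lie group.
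\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

Compact quotients of Lie groups are the usual testing ground for rigidity conjectures in non-K\"ahler geometry. Chen and Zheng \cite{CZ} proved the Streets--Tian Conjecture for $2$-step solvmanifolds and asked whether their method would reach the Fino--Vezzoni Conjecture. Both conjectures have since been treated on general compact homogeneous quotients, by Cao and Chen \cite{CaoChen} and by Kwong \cite{Kwong}. Much less is known in the homogeneous setting about a third problem of the same kind. Throughout, $H$ denotes the holomorphic sectional curvature of the Chern connection.

\begin{conjecture}\label{conj}
A compact Hermitian manifold with $H$ equal to a constant $c$ is K\"ahler if $c\neq0$, and Chern flat if $c=0$.
\end{conjecture}

The statement has been established for the following classes, among others:
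\begin{itemize}
\item surfaces: Balas--Gauduchon \cite{BG} and Apostolov--Davidov--Mu\v{s}karov \cite{ADM};
\item threefolds: Qin--Tian \cite{QT}, Chen--Li \cite{ChenLi} and Chen--Zheng \cite{CZ3};
\item locally conformally K\"ahler manifolds: Chen--Chen--Nie \cite{CCN} and Huang--Wan \cite{HW};
\item balanced manifolds with parallel Bismut torsion: Wang--Zheng \cite{WZ};
\item nilmanifolds with invariant Hermitian structure: Li--Zheng \cite{LZ}.
\end{itemize}
Guan and Guo \cite{GG} studied it on $2$-step solvmanifolds. On the other hand, Qin and Tian \cite{QT} constructed compact manifolds with $H=0$ that are not Chern flat, in every dimension $n\geq7$. So the problem for $c=0$ is now to find all the exceptions.

One exception lives on the affine quadric
$$\Q=\{z\in\C^8 \mid z_1^2+\cdots+z_8^2=1\}.$$
The group $\mathrm{Spin}(7,1)$ acts transitively on $\Q$ with compact isotropy group $G_2$ \cite[Theorem 4.2.1]{KY}, so $\Q$ has compact quotients. Its invariant Hermitian metric is unique up to scale, has $H=0$, and is not Chern flat. We check this in \S2, without claiming novelty for the existence of such an example.

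The Lie group results listed above concern solvable groups, whereas this example comes from a simple group. Our main result is a classification for all \emph{reductive} groups, meaning those whose Lie algebra is the direct sum of its center and a semisimple ideal. It needs only a sign condition on $H$.

\begin{theorem}\label{main}
Let $(M,g)$ be a simply connected Hermitian manifold on which a connected reductive Lie group $G$ acts transitively by holomorphic isometries. If $H\leq0$, then $M$ is holomorphically isometric to a product
$$D\times L\times\Q\times\cdots\times\Q .$$
Here $D$ is a bounded symmetric domain with an invariant K\"ahler metric, $L$ is a complex Lie group with a left-invariant metric, and each $\Q$ carries a $\mathrm{Spin}(7,1)$-invariant metric. Any of the factors may be absent. The irreducible factors of $D$ and the copies of $\Q$ are orbits of simple factors of $G$.
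\end{theorem}

Conversely, every such product has $H\leq0$. Nothing is assumed about the isotropy group or the torsion, and the complex structure need not be regular.

\begin{corollary}\label{cor}
Let $M^n$ be a Hermitian manifold whose universal cover is homogeneous under a connected reductive group $G$.
\begin{enumerate}
\item If $H$ is a negative constant, then $M$ is a quotient of complex hyperbolic space.
\item If $H=0$, then $M$ is Chern flat unless its universal cover has $\Q$ as a factor. In particular it is Chern flat if $n\leq6$, or if $G$ has no factor locally isomorphic to $\mathrm{SO}(7,1)$.
\item If $M=\Gamma\backslash G$ with a left-invariant Hermitian structure and $H\leq0$, then $M$ is Chern flat.
\end{enumerate}
\end{corollary}

Invariant complex structures on real reductive groups are not classified, and the proof does not try to list them. It rests on the following theorem, in which the group is arbitrary. The theorem can be compared with the fibration of homogeneous K\"ahler manifolds due to Dorfmeister and Nakajima \cite{DN}.

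\begin{theorem}\label{fib}
Let a connected Lie group $G$ act transitively by holomorphic isometries on a simply connected Hermitian manifold $M$ with $H\leq0$. Then there is a $G$-equivariant holomorphic fibration $M\to G/K$, with $K$ connected, such that $G/K$ is a bounded homogeneous domain or a point, and the action of $K$ on its fiber extends to a transitive holomorphic action of a complex Lie group with Lie algebra $\kk^{\C}$. If $H=0$, then $G/K$ is a point.
\end{theorem}

The fibration is built from the existence times of the imaginary flows of Killing fields. These times are plurisuperharmonic, as Forstneri\v{c} \cite{For} observed on Stein manifolds. Our substitute for the Stein condition is the maximum principle behind the extension theorems of Griffiths \cite{Gri} and Shiffman \cite{Shi}. The new point is that the directions along which all existence times are constant form a holomorphic foliation.

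These results do not settle Conjecture \ref{conj} for general metrics in dimensions $4$, $5$ and $6$, and we do not treat $c>0$. For groups that are not reductive we prove only Theorem \ref{fib}.

\section{Hermitian geometry on homogeneous manifolds}

Let $\nabla$ and $R$ be the Chern connection and its curvature, so that $H(v)=R(v,\bar v,v,\bar v)/|v|^4$. A holomorphic vector field $\xi$ satisfies
\begin{equation}\label{bochner}
\partial\bar\partial|\xi|^2(x,\bar x)=|\nabla_x\xi|^2-R(x,\bar x,\xi,\bar\xi).
\end{equation}
The same formula along curves shows that if $H\leq0$, then
\begin{equation}\label{max}
|f'|^2\ \text{ is subharmonic for every holomorphic disc } f .
\end{equation}
By the Gauss equation, complex submanifolds inherit the condition $H\leq0$.

From now on $M=G/G_o$ is simply connected and has $H\leq0$, and the connected group $G$ acts almost effectively by holomorphic isometries. The metric is then complete and $G_o$ is connected. We write $\h$ for the Lie algebra of $G_o$. Taking $(1,0)$-parts and extending linearly, we regard elements of $\g^{\C}$ as holomorphic vector fields. Let $\q_x$ be the subalgebra of those vanishing at $x$, and put $\q=\q_o$. Then
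$$T^{1,0}_oM=\g^{\C}/\q,\qquad \g+\q=\q+\bar\q=\g^{\C},\qquad \q\cap\bar\q=\h^{\C}.$$
Viewed as left-invariant fields on $G$, the elements of $\q$ project to the $(0,1)$-vectors of $M$.

\begin{definition}
The action is \emph{complete} if the flows of the fields in $\g^{\C}$ exist for all complex times. In that case the simply connected complex group $G^{\C}$ acts transitively on $M$.
\end{definition}

By Palais \cite{Pal}, it suffices that the fields in $\g$ have complete complex flows.

When $\g$ is reductive, we replace $G$ by its closure in the isometry group, so that $G_o$ is compact. This only enlarges the center. Central fields have constant length, so completeness is not affected.

\begin{lemma}\label{normal}
If $Z\in\q+[\q,\g^{\C}]$ and $[\q,Z]\subseteq\q$, then $Z\in\q$.
\end{lemma}

\begin{proof}
The vector $Z(o)$ is annihilated by $\q$, so it extends to a $G$-invariant holomorphic vector field $\xi$. Since $|\xi|$ is constant, (\ref{bochner}) gives $R(x,\bar x,\xi,\bar\xi)=|\nabla_x\xi|^2$. Taking $x=\xi$, we see that the nonpositive function $v\mapsto R(v,\bar v,v,\bar v)$ vanishes at $\xi$. Its complex Hessian there is therefore nonpositive:
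$$|\nabla_x\xi|^2+R(\xi,\bar\xi,x,\bar x)+2\,\mathrm{Re}\,R(x,\bar\xi,\xi,\bar x)\leq0 .$$
Let $x$ run through a unitary frame. The second terms add up to $-\bar\xi(\mathrm{div}\,\xi)$, where the divergence is taken with respect to the volume form. The third terms add up to $-2\,\mathrm{Re}\,\bar\xi(\tr\nabla\xi)$. Both sums vanish, because $G$-invariant functions are constant. Hence $\nabla\xi=0$.

Consequently $\langle\cdot,\xi\rangle$ is an invariant holomorphic $1$-form. Its value at $o$ is annihilated by $\q$, so it vanishes on $\q+[\q,\g^{\C}]$. Thus $|Z(o)|^2=0$.
\end{proof}

\begin{definition}
Let $\g$ be reductive. A noncompact simple ideal $\g_1$ is of \emph{type I} if $\g_1^{\C}=\el\oplus\bar\el$ is a sum of two simple ideals with $\bar\el\subseteq\q$. It is of \emph{type II} if $\g_1\cong\so(7,1)$ and $\q\cap\g_1^{\C}\cong\so(7,\C)$.
\end{definition}

Type I means that the corresponding factor $G_1$ is a complex group acting holomorphically. Such factors can be divided out.

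\begin{lemma}\label{peel}
Let $\g_1$ be of type I, let $E$ be the tangent bundle of the $G_1$-orbits, and give $M'=G/G_1G_o$ the submersion metric. Then $E$ is parallel and flat, and $R$ is the pullback of the curvature of $M'$. In particular $M'$ has $H\leq0$. The isotropy algebra $\q'=\q+\el$ of $M'$ satisfies
\begin{equation}\label{same}
\q'\cap\g_j^{\C}=\q\cap\g_j^{\C}\quad\text{for every noncompact simple ideal }\g_j\neq\g_1 .
\end{equation}
\end{lemma}

\begin{proof}
The complex subalgebra $\g_1\cap\h$ is compactly embedded in $\g_1$, so it is zero and $G_1$ acts locally freely. Locally $M$ is a product $U\times G_1$. In a holomorphic frame made of coordinate fields on $U$ and left-invariant fields on $G_1$, the matrix of the metric depends only on the point of $U$. For $y\in E$ it follows that $\nabla_y$ preserves $E$, and that the curvature $2$-form vanishes when $y$ or $\bar y$ is inserted.

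Now let $x\perp E$. Then $R(x,\bar x,x+y,\bar x+\bar y)\leq0$ for all $y\in E$, and letting $|y|\to\infty$ gives $R(x,\bar x,y,\bar y)\leq0$. By the Gauss equation,
$$R^E(x,\bar x,y,\bar y)+|(\nabla_xy)^{\perp}|^2\leq0 .$$
A basis of $\el$ is a holomorphic frame of $E$. Its Gram determinant is constant, since $G$ acts on $\el$ with determinant one. So $R^E$ is trace-free. Summing over $y$ shows that $E$ is parallel, and then $R^E=0$. The parallel bundle $E^{\perp}$ is the pullback of $T^{1,0}M'$, which gives the statement about $R$.

The parallel sections of $E$ are holomorphic, and they form a finite-dimensional unitary representation of $G$. Every noncompact simple ideal acts trivially on it. Evaluating at $o$, we find that each element of $\q\cap(\g_j^{\C}\oplus\el)$ acts trivially on $E_o\cong\el$. Its $\el$-component is therefore zero, which proves (\ref{same}).
\end{proof}

We close this section with the quadric. Let $L_1,\dots,L_7$ be real skew-symmetric $8\times8$ matrices with $L_aL_b+L_bL_a=-2\delta_{ab}I$. The real span of the $L_aL_b$ $(a<b)$ and the $iL_a$ is a real form $\so(7,1)$ of $\so(8,\C)$. The corresponding group is $\mathrm{Spin}(7,1)$, acting on $\Q$. Let $\sigma$ be the conjugation of this real form, and consider the invariant nondegenerate Hermitian form $h(A,B)=-\frac12\tr(A\,\sigma B)$.

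Write $z\wedge v=z\,{}^t\!v-v\,{}^t\!z$, and embed $T_z\Q$ in $\so(8,\C)$ by $v\mapsto z\wedge v$. At a real point $z$, the vectors $L_az$ form an orthonormal basis of $T_z\Q$, so
$$h(z\wedge v,z\wedge v)=|v|^2-\tfrac12\sum_a|{}^t\!zL_av|^2=\tfrac12|v|^2 .$$
Hence $h$ induces an invariant Hermitian metric on $\Q$. It is unique up to scale, because $G_2$ acts irreducibly on $\C^7$.

Thus $T\Q$ is a positive holomorphic subbundle of a flat bundle. Its second fundamental form is $B(u,v)=(u\wedge v)^{\perp}$, and
$$R(u,\bar u,v,\bar v)=-h\big(B(u,v),B(u,v)\big).$$
Since $B$ is skew-symmetric, $H=0$. Since $B$ maps onto the orthogonal complement, on which $h$ is nondegenerate, $R\neq0$.

\section{Existence times of holomorphic flows}

In this section $\g$ is arbitrary. For $Y\in\g$, let $\delta_Y(x)\in(0,\infty]$ be the time for which the forward trajectory of $JY$ from $x$ exists. It is lower semicontinuous in $(Y,x)$, and where it is finite it decreases at unit speed along the trajectory. Put $\delta(Y)=\delta_Y(o)$, so that $\delta_Y(ao)=\delta(\Ad(a^{-1})Y)$. The real flow of $Y$ is complete and commutes with that of $JY$. Hence the complex flow $\phi_w(x)$ is defined for $0\leq\im w<\delta_Y(x)$.

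\begin{lemma}\label{psh}
The function $-\delta_Y$ is plurisubharmonic or identically $-\infty$.
\end{lemma}

\begin{proof}
Let $f$ be a holomorphic disc defined near $\overline\Delta$, and let $p$ be a polynomial with $0<\im p<\delta_Y\circ f$ on $\partial\Delta$. On the circle, $\delta_Y\circ f$ is an increasing limit of such functions $\im p$. So it is enough to prove $\im p<\delta_Y\circ f$ on $\overline\Delta$.

Let $I$ be the set of $s\in[0,1]$ with $s\im p<\delta_Y\circ f$ on $\overline\Delta$. It is a relatively open interval containing $0$. For $s\in I$, set $f_s(\zeta)=\phi_{sp(\zeta)}(f(\zeta))$. Near $\partial\Delta$ this formula makes sense for all $s\in[0,1]$, so $|f_s'|$ is bounded on $\partial\Delta$ independently of $s$. By (\ref{max}) the same bound holds on $\overline\Delta$. All the discs $f_s$, $s\in I$, therefore lie in one compact set. The trajectories of $JY$ involved also stay in a compact set, so they can be prolonged. Thus $I$ is closed, and $1\in I$.
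\end{proof}

Let $K$ be the identity component of the group $\{a\in G\mid\delta\circ\Ad(a)=\delta\}$. This group is closed, by semicontinuity applied to $a$ and $a^{-1}$, and $K$ contains $G_o$.

Let $\mathcal P$ be the family of functions
$$u(x)=-\int_G\chi(b)\,\delta_Y(bx)\,db,$$
where $\delta_Y\not\equiv\infty$ and $\chi\geq0$ is a nonzero test function. They are smooth, negative and plurisubharmonic, and $\mathcal P$ is $G$-invariant. We lift them to $G$ and let $\g$ act on them by left-invariant fields. A plurisubharmonic function equals its essential upper limit at every point. So if $\delta_Y$ is invariant almost everywhere under a right translation, it is invariant everywhere. It follows that
\begin{equation}\label{kdef}
\kk=\{A\in\g\mid Au=0\ \text{ for all }u\in\mathcal P\}.
\end{equation}

\begin{lemma}\label{realsub}
The space $\rr=\kk+\q$ is a real Lie subalgebra of $\g^{\C}$.
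\end{lemma}

\begin{proof}
Let $\rr'$ be the real subalgebra generated by $\kk$ and $\q$. Since $\g+\q=\g^{\C}$, it suffices to show that $\rr'\cap\g\subseteq\kk$.

Let $G'$ and $Q'$ be the connected subgroups of $G^{\C}$ with Lie algebras $\g$ and $\q$, and put
$$\Sigma=\{a\in G^{\C}\mid\g+\Ad(a)\q\neq\g^{\C}\}.$$
This is a proper real-analytic subset, and $G'\Sigma Q'=\Sigma$. We first claim that
\begin{equation}\label{exit}
\delta(\Ad(a^{-1})Y)=\inf\{t>0\mid\exp(itY)a\in\Sigma\},\qquad a\in G'.
\end{equation}
We may take $a=1$. As long as the trajectory $x(t)$ of $JY$ from $o$ exists, we have $\q_{x(t)}=\Ad(\exp itY)\q$, so $\exp(itY)\notin\Sigma$. Conversely, suppose that $\exp(itY)\notin\Sigma$ for $t\in[0,T]$. Choose a smooth path $Y(t)\in\g$ congruent to $iY$ modulo $\Ad(\exp itY)\q$. Then $x(t)$ is a trajectory of the time-dependent Killing field $Y(t)$, and so it exists on $[0,T]$. This proves (\ref{exit}).

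Call $Y$ \emph{regular} if $\delta(Y)<\infty$ and the curve $\exp(itY)$ meets $\Sigma$ at time $\delta(Y)$ transversally, at a point near which $\Sigma$ is a smooth hypersurface. The regular elements form an open set, on which $\delta$ is smooth.

\smallskip
\emph{Claim 1.} For each $Y$ and almost every $a\in G'$, the element $\Ad(a^{-1})Y$ is regular or has $\delta=\infty$.

The set $\Sigma$ is the union of its smooth hypersurface points and countably many submanifolds of codimension at least $2$. Apply Sard's theorem to the map $(t,p)\mapsto\exp(-itY)p$ on each piece. It shows that for $a$ outside a null subset of $G^{\C}$, the curve $\exp(itY)a$ meets $\Sigma$ only transversally and only at hypersurface points. The exceptional set is right $Q'$-invariant, and $G'\times Q'\to G^{\C}$ is a submersion. So the exceptional set meets $G'$ in a null set.

\smallskip
\emph{Claim 2.} For a dense set of regular $Y$, the map $\Psi(b,X)=b\exp(iX)$ from $G'\times\g$ to $G^{\C}$ is a local diffeomorphism at $(1,\delta(Y)Y)$.

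Modulo the directions of $G'$, the differential of $\Psi$ at $(1,X)$ is $\sin(\ad X)/\ad X$. It is singular exactly when $\ad X$ has an eigenvalue in $\pi\mathbb Z\setminus\{0\}$. Write the trajectory of $JY$ as $a(t)o$ with $a(0)=1$, and put $Y_t=\Ad(a(t)^{-1})Y$. The eigenvalues of $\ad Y_t$ do not depend on $t$, while $\delta(Y_t)=\delta(Y)-t$. So $Y_t$ has the required property for all but countably many small $t$.

\smallskip
Take $Y$ as in Claim 2, and put $p=\exp(i\delta(Y)Y)$. The points $b\exp(i\delta(X)X)$, with $(b,X)$ near $(1,Y)$, form a hypersurface contained in $\Sigma$. Hence they fill $\Sigma$ near $p$. By (\ref{exit}) and the definition of $K$, these points remain in $\Sigma$ under right multiplication by $\exp\kk$. So the left-invariant fields in $\kk$ are tangent to $\Sigma$ near $p$. The same is true of $\q$, and therefore of $\rr'$.

Let $A\in\rr'\cap\g$. Then $p\exp(sA)\in\Sigma$ for small $s$. Transversality and (\ref{exit}) give $\delta(\Ad(\exp(-sA))Y)=\delta(Y)$. By continuity, the derivative of $\delta$ along $\ad A$ vanishes at every regular element.

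Finally, fix any $Y$ with $\delta_Y\not\equiv\infty$. By Lemma \ref{psh}, $\delta_Y$ belongs to $W^{1,1}_{loc}$. By Claim 1, $A\delta_Y=0$ on an open subset of $G$ of full measure. So $A\delta_Y=0$ as a distribution, and $A\in\kk$ by (\ref{kdef}).
\end{proof}

\begin{lemma}\label{cxsub}
The subalgebra $\rr$ is complex.
\end{lemma}

\begin{proof}
The space $\rr_c=\rr\cap i\rr$ is an ideal of $\rr$ containing $\q$. Given $A\in\kk$, choose $A'\in\g$ with $A'-iA\in\q$. We must show that $A'\in\kk$.

We have $w=A+iA'\in\q$ and $[A,A']\in[A,\q]\subseteq\rr_c$. Write $[\bar w,w]=2i[A,A']=w'+w''$, with $w'\in\q$ and $w''\in\bar\q$. Then $[A,A']$ and $w'$ both lie in $\rr_c\cap\bar\rr_c\subseteq\kk^{\C}$. For $u\in\mathcal P$, the Levi form in the direction $\bar w$ is therefore
$$\bar w\,w\,u-w'u=\big(A^2+A'^2+i[A,A']-w'\big)u=A'^2u .$$
So $t\mapsto u(a\exp tA')$ is convex and negative on $\R$, hence constant. By (\ref{kdef}), $A'\in\kk$.
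\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{fib}]
By Lemmas \ref{realsub} and \ref{cxsub}, $\rr$ defines an invariant complex structure on $G/K$ for which $M\to G/K$ is holomorphic. The functions in $\mathcal P$ descend to $G/K$. By (\ref{kdef}) and the $G$-invariance of $\mathcal P$, their differentials span the cotangent space at the base point. A suitable finite sum $\sum e^{u_j}$ is then bounded, plurisubharmonic, and strictly plurisubharmonic near that point. By Sibony \cite{Sib}, such a function makes $G/K$ Kobayashi hyperbolic at that point, and hence everywhere. By Nakajima \cite{Nak}, a homogeneous hyperbolic manifold is biholomorphic to a bounded homogeneous domain.

For $Y\in\kk$, the field $JY$ is tangent to the fiber $Ko$, and $\delta_Y$ is constant on this fiber. A finite existence time decreases along trajectories, so this constant is $\infty$. Thus the action of $K$ on the fiber is complete.

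Suppose now that $H=0$ and that $G/K$ is not a point. Then $M$ has nonconstant holomorphic maps $f$ to the unit disc. By Montel's theorem and homogeneity, the Poincar\'e length of $df(v)$ attains a positive maximum over all such $f$ and all unit vectors $v$. At a maximizing pair, choose a holomorphic disc $\gamma$ with $\gamma'(0)=v$ and $\nabla\gamma'(0)=0$. Then $\partial\bar\partial\log|\gamma'|^2=0$ at $0$. The function
$$\log\frac{|(f\circ\gamma)'|^2}{(1-|f\circ\gamma|^2)^2\,|\gamma'|^2}$$
has a maximum at $0$ and a positive Laplacian there, which is impossible.
\end{proof}

\section{Reductive Lie algebras}

Now let $\g$ be reductive, and put $\s=[\g,\g]$ and $\q_s=[\q,\q]$. A subalgebra is \emph{reductive in} $\g^{\C}$ if it acts completely reducibly on $\g^{\C}$. We use the following results of Onishchik \cite{On1,On2}. Let $\m=\mathfrak a+\mathfrak b$, where $\m$ is a complex reductive Lie algebra and $\mathfrak a$, $\mathfrak b$ are reductive in $\m$.
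\begin{enumerate}
\item[(O1)] $[\m,\m]=[\mathfrak a,\mathfrak a]+[\mathfrak b,\mathfrak b]$.
\item[(O2)] If $\mathfrak a$ and $\mathfrak b$ are semisimple, then $\mathfrak a\cap\mathfrak b$ is reductive.
\item[(O3)] If $\m$ is simple and $\mathfrak a\cong\mathfrak b$ are proper semisimple subalgebras, then $\m\cong\so(8,\C)$ and $\mathfrak a\cong\so(7,\C)$.
\end{enumerate}
Statement (O3) is read off from his table of decompositions of simple Lie algebras. We also use the fact that every automorphism of a semisimple Lie algebra fixes a nonzero vector \cite{BM}.

\begin{lemma}\label{red}
If the action is complete, then $\q$ is reductive in $\g^{\C}$, and $\s+\q_s=\s^{\C}$.
\end{lemma}

\begin{proof}
We first show that $\rad\q$ contains no nonzero nilpotent element $e$ of $\s^{\C}$. Otherwise, complete $e$ to an $\mathfrak{sl}_2$-triple. The orbit of $o$ gives an equivariant holomorphic map
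$$f:\C^2\setminus\{0\}=\mathrm{SL}(2,\C)/\exp(\C e)\to M .$$
Applying (\ref{max}) to discs parallel to the axes, we see that $|df|$ is bounded near $0$. So $f(z)$ converges to a point $x_0$ as $z\to0$. The fields in $\mathfrak{sl}_2$ have length $O(|z|)$ at $f(z)$, so $\mathfrak{sl}_2\subseteq\q_{x_0}$. On the other hand, the diagonal torus preserves $\C e$, so $e\in\rad\q_{f(t,0)}$ for all $t\neq0$. By homogeneity, $\rad\q_x$ depends continuously on $x$, and hence $e\in\rad\q_{x_0}$. Then $\mathfrak{sl}_2$ has a nonzero solvable ideal, which is absurd.

The ideal $[\q,\rad\q]$ consists of nilpotent elements of $\s^{\C}$, so it vanishes. Thus $\rad\q$ is the center of $\q$. Let $Z$ be an element of this center, and let $e\in\s^{\C}$ be its nilpotent part. Then $e$ commutes with $\q$. If $e\neq0$, the Jacobson--Morozov theorem in the centralizer of the semisimple part of $Z$ gives an element $h$ with $[h,Z]=[h,e]=2e$. Lemma \ref{normal} then yields $e\in\q$, hence $e\in\rad\q$, a contradiction. So the center of $\q$ acts semisimply, and $\q$ is reductive in $\g^{\C}$.

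By (O1), $\q_s+\bar\q_s=\s^{\C}$. This is equivalent to $\s+\q_s=\s^{\C}$.
\end{proof}

\begin{lemma}\label{types}
If the action is complete, then every noncompact simple ideal $\g_1$ of $\g$ is of type I or of type II.
\end{lemma}

\begin{proof}
We use induction on $\dim M$, passing to universal covers and almost effective quotients when needed. The conclusion concerns only $\q\cap\g_1^{\C}$.

By Lemma \ref{red}, the orbit of $o$ under $[G,G]$ is open in its orbit under the complexified group. The two orbits are equal, since a homogeneous metric is complete. So we may assume that $\g$ is semisimple. Write $\g=\g_1\oplus\g_1'$.

\smallskip
\emph{Case 1. The orbit $N=G_1^{\C}o$ is not all of $M$.}

Put $\g_N=\g\cap(\g_1^{\C}+\q_s)$. Since $\g+\q_s=\g^{\C}$, we have $\g_N+\q_s=\g_1^{\C}+\q_s$. So $\g_N$ generates a transitive, isometric and complete action on $N$. Let $\q_1'$ be the projection of $\q_s$ to $\g_1'^{\,\C}$. Then $\g_N^{\C}=\g_1^{\C}\oplus(\q_1'\cap\bar\q_1')$, which is reductive by (O2). The induction hypothesis applies to $N$.

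\smallskip
\emph{Case 2. The group $G_1^{\C}$ is transitive, and $\g$ has another noncompact simple ideal $\g_j$.}

Assume that $\g_1$ is not of type I. The fields in $\g_j^{\C}$ commute with a transitive group, so each of them vanishes everywhere or nowhere. Thus $\q\cap\g_j^{\C}$ is an ideal. Either $\g_j$ is of type I, or $\q\cap\g_j^{\C}=0$.

If $\g_j$ is of type I, divide it out by Lemma \ref{peel}. The action on the quotient is complete, and we conclude by induction and (\ref{same}).

Suppose that $\q\cap\g_j^{\C}=0$. By Case 1 applied to $\g_j$, the group $G_j^{\C}$ is transitive. Exchanging the roles of the two ideals gives $\q\cap\g_1^{\C}=0$. So $M$ is the group $G_1^{\C}$, and $\g_j^{\C}$ is the algebra of all its right translations. It follows that $\g=\g_1\oplus\g_j$, and that $\q$ is the graph of an isomorphism $\g_j^{\C}\cong\g_1^{\C}$. Under this isomorphism, $\g+\q=\g^{\C}$ says that $\g_1^{\C}$ is the sum of the two real forms $\g_1$ and $\g_j$. By dimension, they intersect trivially.

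Let $\sigma_1$ and $\sigma_j$ be their conjugations. The fixed space of $\sigma_1\sigma_j$ is nonzero and is stable under $\sigma_1$. Its real points lie in $\g_1\cap\g_j$, a contradiction.

\smallskip
\emph{Case 3. The group $G_1^{\C}$ is transitive, and $\g_1'$ is compact.}

We may regard $G$ as a subgroup of $G^{\C}$. It has finite center and compact isotropy group. Write $M=G^{\C}/Q$, and consider $\hat M=G^{\C}/Q_s$, where $Q_s=[Q,Q]$. By Lemma \ref{red}, $G$ has an open orbit in $\hat M$. This orbit meets the connected fiber $Q/Q_s$ in an orbit of $G_o$, which is both open and compact. Hence $G$ is transitive on $\hat M$, with compact isotropy.

The algebra $\q$ projects onto $\g_1'^{\,\C}$, and therefore so does $\q_s$. Thus $\hat M=G_1^{\C}/Q_1$, where $Q_1$ is connected and has the semisimple Lie algebra $\q_1=\q_s\cap\g_1^{\C}$.

Let $\g_1=\kk_1\oplus\p_1$ be a Cartan decomposition, and let $m=\dim_{\C}\hat M$. As a homogeneous space of $G$, the manifold $\hat M$ retracts onto a closed manifold of dimension $2m-\dim\p_1$. As $G_1^{\C}/Q_1$, it retracts onto the quotient of the compact real forms, a closed manifold of dimension $m$. These dimensions agree, so $m=\dim\p_1$. Equivalently,
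\begin{equation}\label{dim}
\dim_{\C}\q_1=\dim\kk_1 .
\end{equation}

Suppose first that $\g_1^{\C}$ is simple. The projection $\tilde\q$ of $\q_s$ to $\g_1^{\C}$ is semisimple, and $\tilde\q+\overline{\tilde\q}=\g_1^{\C}$. It contains $\q_1$ as an ideal. By (\ref{dim}), $\q_1$ is neither $0$ nor $\g_1^{\C}$, so $\tilde\q$ is proper. By (O3), $\g_1^{\C}\cong\so(8,\C)$ and $\q_1=\tilde\q\cong\so(7,\C)$. Now (\ref{dim}) gives $\dim\kk_1=21$, so $\g_1\cong\so(7,1)$. As $\q_1$ is its own normalizer in $\g_1^{\C}$, we have $\q\cap\g_1^{\C}=\q_1$. Thus $\g_1$ is of type II.

Suppose next that $\g_1$ is complex, with compact form $\m$. We identify
$$\g_1^{\C}=\m^{\C}\oplus\m^{\C},\qquad\p_1=\{(iy,-iy)\mid y\in\m\}.$$
Up to conjugacy, $\q_1=\mathfrak a^{\C}$ for a subalgebra $\mathfrak a\subseteq\m\oplus\m$, and $\dim\mathfrak a=\dim\m$ by (\ref{dim}). Let $\varphi,\psi:\mathfrak a\to\m$ be the two projections. All isotropy groups of $G$ on $\hat M$ are compact, so no conjugate of $\q_1$ meets $\p_1$ nontrivially. Hence $\varphi(x)$ is not conjugate to $-\psi(x)$ for any $x\neq0$.

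Let $\nu$ be an automorphism of $\m$ equal to $-1$ on a maximal abelian subalgebra. Then $\nu y$ is conjugate to $-y$ for every $y$. Let $A$ and $U$ be the simply connected compact groups of $\mathfrak a$ and $\m$. The action of $A$ on $U$ by $u\mapsto\varphi(a)\,u\,\nu\psi(a)^{-1}$ is locally free. The dimensions agree, so $A$ is diffeomorphic to $U$. Comparing third Betti numbers shows that $\mathfrak a$ is simple. Each of $\varphi$ and $\nu\psi$ is therefore zero or an isomorphism. If both were isomorphisms, they would agree on a nonzero vector, contradicting local freeness. So $\q_1$ is one of the two simple factors, and $\g_1$ is of type I.
\end{proof}

We can now assemble the classification.

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $M\to D=G/K$ be the fibration of Theorem \ref{fib}. By Hano \cite{Hano}, a bounded domain with an effective transitive unimodular group is symmetric, and the group is semisimple. Hence
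$$\g=\g_D\oplus\g',\qquad\kk=\kk_D\oplus\g',\qquad\rr=\p^-\oplus\kk^{\C},$$
where $\g_D^{\C}=\p^+\oplus\kk_D^{\C}\oplus\p^-$ is the usual decomposition. The reductive group $K$ acts completely on the fiber. By Lemma \ref{types}, every noncompact simple ideal of $\g'$ is of type I or II.

We will use the following splitting principle twice. Let $\g_1$ be an ideal, and suppose that $\q_1=\q\cap\g_1^{\C}$ is its own normalizer in $\g_1^{\C}$. The $\g_1^{\C}$-component of each element of $\q$ normalizes $\q_1$, so $\q$ splits along $\g_1^{\C}$ and the complementary ideal. Thus $M$ is a product of two homogeneous complex manifolds. If $\h\cap\g_1$ annihilates no nonzero tangent vector of the first factor, then the factors are orthogonal, and the metric is a product as well.

\smallskip
\emph{Step 1. Ideals of type II.} For such an ideal $\g_1$, the algebra $\q$ splits as above, and so $\g_1+\q_1=\g_1^{\C}$. There are three conjugacy classes of $\so(7,\C)$ in $\so(8,\C)$. One of them stabilizes a vector in the standard representation of $\mathrm{SO}(7,1)$. It is excluded, because the invariant Hermitian form is nonconstant on the corresponding quadric, so there is no open orbit. The other two classes are exchanged by an automorphism of $\so(7,1)$, and one of them consists of the isotropy algebras of $\Q$.

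Hence the first factor is $\Q=\mathrm{Spin}(7,1)/G_2$, and the splitting is isometric. We remove all these factors from $M$.

\smallskip
\emph{Step 2. Ideals of type I.} Divide these out one at a time by Lemma \ref{peel}. We obtain a manifold $M'$ with $H\leq0$ whose curvature pulls back to that of $M$. It still fibers over $D$, with a complete action on the fiber. We drop the ideals that now act trivially and keep the notation $\g$, $\kk$, $\q$ for $M'$. Then $\kk$ is the sum of a compact semisimple algebra and its center $\mathfrak z$.

Put $\q_F=\q\cap\kk^{\C}$. By Lemma \ref{red} applied to the fiber, the compact group $[K,K]$ has an open orbit in the quotient of its complexification by the subgroup generated by $[\q_F,\q_F]$. This quotient is connected, affine and compact, so it is a point. Thus $[\kk,\kk]^{\C}\subseteq\q_F$.

\smallskip
\emph{Step 3. The domain.} We have $\q_F+\bar\q_F=\kk^{\C}$. So for each irreducible factor of $D$, some element of $\q_F\cap\mathfrak z^{\C}$ acts by a nonzero scalar on the corresponding summand of $\p^-$. Such elements act trivially on $\kk^{\C}$, and $\q+\kk^{\C}=\p^-\oplus\kk^{\C}$. Decomposing $\q$ into their common eigenspaces, we get $\q=\p^-\oplus\q_F$.

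It follows that the center of $\kk_D$ normalizes $\q$. This center also lies in $[\p^-,\p^+]$, so it is contained in $\q$ by Lemma \ref{normal}. Therefore $\q\cap\g_D^{\C}$ is the parabolic subalgebra $\p^-\oplus\kk_D^{\C}$. By the splitting principle, $M'$ is the product of $D$ and a manifold with a transitive abelian group of holomorphic isometries. The second factor is flat.

By (\ref{same}), the isotropy algebra of $M$ meets $\g_D^{\C}$ in the same parabolic subalgebra. So $M=D\times M_0$ isometrically. The curvature of $M$ is pulled back from $M'$, so $M_0$ is Chern flat.

\smallskip
\emph{Step 4. The flat factor.} The simply connected manifold $M_0$ has a parallel unitary frame, which is holomorphic. The structure functions of this frame are holomorphic, and they are bounded because the torsion has constant length. A connected complex Lie group acts transitively on $M_0$, so these functions are constant by Liouville's theorem. The frame fields have unit length, hence complete flows. They make $M_0$ a complex Lie group $L$ with a left-invariant metric.
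\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
We have $H<0$ on $D$, and $H=0$ on $L$ and on $\Q$. If $H$ is a negative constant, only $D$ occurs. The metric is then K\"ahler, and $D$ is a ball. If $H=0$, then $D$ is absent, which gives (2). In (3), the group $G$ acts locally freely on the universal cover. A simple factor of $G$ has isotropy of positive dimension on a factor of $D$ or on $\Q$. So only $L$ occurs.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADM} V. Apostolov, J. Davidov and O. Mu\v{s}karov, \emph{Compact self-dual Hermitian surfaces}, Trans. Amer. Math. Soc. 348 (1996).

\bibitem{BG} A. Balas and P. Gauduchon, \emph{Any Hermitian metric of constant non-positive (Hermitian) holomorphic sectional curvature on a compact complex surface is K\"ahler}, Math. Z. 190 (1985).

\bibitem{BM} A. Borel and G. D. Mostow, \emph{On semi-simple automorphisms of Lie algebras}, Ann. of Math. 61 (1955).

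\bibitem{CaoChen} K. Cao and S. Chen, \emph{The Streets--Tian conjecture on compact homogeneous quotients}, arXiv:2610.25229.

\bibitem{CCN} H. Chen, L. Chen and X. Nie, \emph{Chern--Ricci curvatures, holomorphic sectional curvature and Hermitian metrics}, Sci. China Math. 64 (2021).

\bibitem{ChenLi} S. Chen and J. Li, \emph{Compact balanced threefolds and LCK manifolds with constant holomorphic sectional curvature}, arXiv:2608.05598.

\bibitem{CZ} S. Chen and F. Zheng, \emph{Streets-Tian Conjecture holds for 2-step solvmanifolds}, arXiv preprint, 2024.

\bibitem{CZ3} S. Chen and F. Zheng, \emph{Hermitian threefolds with constant holomorphic sectional curvature}, arXiv:2609.39282.

\bibitem{DN} J. Dorfmeister and K. Nakajima, \emph{The fundamental conjecture for homogeneous K\"ahler manifolds}, Acta Math. 161 (1988).

\bibitem{For} F. Forstneri\v{c}, \emph{Actions of $(\R,+)$ and $(\C,+)$ on complex manifolds}, Math. Z. 223 (1996).

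\bibitem{Gri} P. Griffiths, \emph{Two theorems on extensions of holomorphic mappings}, Invent. Math. 14 (1971).

\bibitem{GG} S. Guan and Y. Guo, \emph{Constant Chern holomorphic sectional curvature on two-step solvmanifolds}, arXiv:2610.34820.

\bibitem{Hano} J. Hano, \emph{On Kaehlerian homogeneous spaces of unimodular Lie groups}, Amer. J. Math. 79 (1957).

\bibitem{HW} Z. Huang and X. Wan, \emph{Compact locally conformal K\"ahler manifolds with constant Chern holomorphic sectional curvature}, arXiv:2606.24425.

\bibitem{KY} T. Kobayashi and T. Yoshino, \emph{Compact Clifford--Klein forms of symmetric spaces, revisited}, Pure Appl. Math. Q. 1 (2005).

\bibitem{Kwong} J. Kwong, \emph{The Fino--Vezzoni conjecture on homogeneous spaces}, arXiv:2608.08665.

\bibitem{LZ} Y. Li and F. Zheng, \emph{Complex nilmanifolds with constant holomorphic sectional curvature}, Proc. Amer. Math. Soc. 150 (2022).

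\bibitem{Nak} K. Nakajima, \emph{Homogeneous hyperbolic manifolds and homogeneous Siegel domains}, J. Math. Kyoto Univ. 25 (1985).

\bibitem{On1} A. L. Onishchik, \emph{Inclusion relations between transitive compact transformation groups}, Trudy Moskov. Mat. Obshch. 11 (1962).

\bibitem{On2} A. L. Onishchik, \emph{Decompositions of reductive Lie groups}, Math. USSR Sbornik 9 (1969).

\bibitem{Pal} R. Palais, \emph{A global formulation of the Lie theory of transformation groups}, Mem. Amer. Math. Soc. 22 (1957).

\bibitem{QT} X. Qin and Y. Tian, \emph{Chern holomorphic sectional curvature: canonical ampleness, rigidity, and flatness counterexamples}, arXiv:2609.25762.

\bibitem{Shi} B. Shiffman, \emph{Extension of holomorphic maps into Hermitian manifolds}, Math. Ann. 194 (1971).

\bibitem{Sib} N. Sibony, \emph{A class of hyperbolic manifolds}, in Recent Developments in Several Complex Variables, Ann. of Math. Stud. 100 (1981).

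\bibitem{WZ} Q. Wang and F. Zheng, \emph{Balanced Bismut torsion-parallel manifold with constant holomorphic sectional curvature}, arXiv:2609.26089.

\end{thebibliography}

\end{document}
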